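\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\SP}{\mathrm{S}}
\newcommand{\HS}{\mbox{\rm H--S}}
\newcommand{\LS}{\mbox{\rm L--S}}
\newcommand{\ES}{\mbox{\rm E--S}}
\newcommand{\XS}{\mbox{\rm X--S}}
\newcommand{\ER}{\mbox{\rm E--}\cc{R}}
\newcommand{\XR}{\mbox{\rm X--}\cc{R}}
\newcommand{\CV}{\{\cc{V}\}}
\newcommand{\CR}{\{\cc{R}\}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\no}{\mbox{\rmfamily\upshape\textsc{no}}}
\newcommand{\exc}{\mbox{\rmfamily\upshape\textsc{exception}}}
\newcommand{\prom}{\mathsf{PROM}}
\newcommand{\SAT}[1]{\mathsf{#1SAT}}
\newcommand{\etalchar}[1]{$^{#1}$}

\begin{document}

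\title{A short proof of the transfer theorems for hidden\\ constraint satisfaction problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the trial and error model of Bei, Chen and Zhang, an algorithm must solve a constraint satisfaction problem without seeing the instance, and each wrong guess is answered with the index of a violated constraint. Ivanyos, Kulkarni, Qiao, Santha and Sundaram considered oracles that also name the variables of this constraint, its relation, or neither. For each oracle they proved a \emph{transfer theorem}, which makes the hidden problem equivalent to an ordinary CSP of a richer type. We obtain all three theorems, with their original time bounds, from one short argument that does not depend on what the oracle names. One direction is elimination of candidates. For the other we fix a single hidden instance before the run begins, which removes the analysis of oracle transcripts. The argument also handles promises on the instances, where the original statement needs a correction.
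\end{abstract}

\section{Introduction}
\label{sec:intro}

Bei, Chen and Zhang \cite{BCZ13} asked how much harder a constraint satisfaction problem (CSP) becomes when its input can be explored only by \emph{trial and error}. The algorithm submits assignments to an oracle, and the oracle either accepts or reports the index of some violated constraint. They answered the question for several individual problems, among them $\SAT{}$, Stable Matching and Group Isomorphism.

Ivanyos, Kulkarni, Qiao, Santha and Sundaram \cite{IKQ18} gave a general answer. Along with the index, their oracle may reveal the variables of the violated constraint ($\cc{U}=\CV$), its relation ($\cc{U}=\CR$), or nothing more ($\cc{U}=\emptyset$). For a CSP $\SP$, they showed that the hidden problem $\HS_{\cc{U}}$ is equivalent, in these three cases, to ordinary CSPs called $\bigcup\SP$, $\ES$ and $\bigcup\XS$. These transfer theorems are the main result of \cite{IKQ18}. In this paper we give them a shorter, common proof.

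\paragraph{Classes and lists.}
Put two constraints in the same \emph{class} if the oracle would describe them in the same way. A \emph{list} is a set of constraints from one class, read as a disjunction. The \emph{list problem} asks for an assignment that satisfies several given lists. The three CSPs above are exactly the list problems of the three oracles, so there is only one statement to prove.

\vskip 0.4em
\noindent{\bf Transfer Theorem (informal statement)} {\em If the classes have polynomial size and the relations can be evaluated in polynomial time, then the hidden problem and the list problem are polynomial time equivalent.}
\vskip 0.4em

\begin{example}\label{ex:1sat}
The constraints of $\SAT{1}$ are literals. For $\cc{U}=\emptyset$ they form a single class, so a list is a clause and the list problem is $\SAT{}$.

To solve hidden $\SAT{1}$ with a $\SAT{}$ solver, keep for each reported index the clause formed by its remaining candidate literals, and submit a solution of these clauses. A further error at that index removes a candidate.

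Conversely, take a satisfiable CNF formula, fix a solution, and mark one true literal in each clause. The marked literals form a satisfiable instance of $\SAT{1}$. We can act as its oracle without knowing the marks, because a trial that falsifies a clause falsifies the marked literal in it. An algorithm for hidden $\SAT{1}$ must therefore lead us to a solution of the formula.
\end{example}

The general proof is no more complicated than this example. It also applies when the instances satisfy a promise. In that setting the list solver must be allowed to receive blanks for the constraints that have not yet been reported. We show that without blanks, part (a) of the promise theorem \cite[Theorem 7.1]{IKQ18} is false unless $\mathrm{P}=\mathrm{NP}$. Blanks are unnecessary for $\cc{U}=\emptyset$, which is the case in which that part is applied in \cite{IKQ18}.

\paragraph{Comparisons with \cite{IKQ18}.}
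The only earlier proofs of the transfer theorems known to us are those in the versions of \cite{IKQ18}. Later work on the model \cite{ABG16} quotes the theorems and turns to other oracles. The original treatment has separate proofs for $\CV$ and $\CR$, and reduces $\emptyset$ to $\CV$ by a change of arity. Each of the four resulting reductions is analyzed by recording the rejected trials and building a sequence of auxiliary instances from them. Our proof differs in three respects.
\begin{itemize}
\item It never looks inside a constraint. Two reductions replace the four, and no change of arity is needed.
\item In passing from a hidden algorithm to a list solver, \cite{IKQ18} describes all instances compatible with the transcript, deduces that the last auxiliary instance is unsatisfiable, and compares that instance with the input. We apply the correctness of the hidden algorithm to one instance, chosen in advance. The records, the auxiliary instances and the comparison all disappear.
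\item In the other direction, a list is created only when its index is first reported. This dispenses with placeholder constraints, which can cause a wrong answer (Section~\ref{subsec:conv}).
\end{itemize}
The two algorithms are otherwise those of \cite{IKQ18}, and the ideas behind them are older. Elimination of candidates goes back to Mitchell \cite{Mit82} and Valiant \cite{Val84}. It is, after complementation, the closure algorithm of learning theory (see \cite{HSW90}), and it is used for hidden $\SAT{}$ in \cite{BCZ13}. Simulating an oracle for an instance built from an unknown solution is the device of the Group Isomorphism reduction in \cite{BCZ13}. The observation that the simulated answers are valid for every choice of disjuncts appears in \cite{IKQ18} as well, but the correctness proofs there proceed through the transcript.

\paragraph{Organization.}
Section~\ref{sec:prelims} gives the definitions. Section~\ref{sec:transfer} proves the transfer theorem and reads off Theorems 3.1--3.3 and Corollary 3.4 of \cite{IKQ18}. Section~\ref{sec:promise} treats promises.

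\section{Preliminaries}
\label{sec:prelims}

\subsection{Constraint satisfaction problems and their extensions}

We work in the framework of \cite{IKQ18}. For each $n$, a CSP $\SP$ has a nonempty set $W$ of admissible \emph{assignments}, which are words of length $\ell$ over a finite alphabet, and a \emph{type} $\cc{R}=\{R_1,\dots,R_s\}$ of relations of arity $q$. All of these may depend on $n$. Let $[\ell]^{(q)}$ be the set of $q$-tuples of distinct indices from $\{1,\dots,\ell\}$, and write $a_J$ for the projection of $a\in W$ to $J\in[\ell]^{(q)}$. The set $W_q=\{a_J : a\in W\}$ is assumed to be the same for all $J$, and each relation is a subset of $W_q$.

A \emph{constraint} is a pair $(R,J)$ with $R\in\cc{R}$ and $J\in[\ell]^{(q)}$. The assignments satisfying it form the set $R^J=\{a\in W : a_J\in R\}$. An \emph{instance} is a sequence $\cc{C}=(C_1,\dots,C_m)$ of constraints. To \emph{solve} it is to output an assignment satisfying every $C_j$, or $\no$ if there is none.

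For a family $\cc{F}$ of relations, $\comp(\cc{F})$ is the worst-case time to test membership in one of them, and $\dim(\cc{F})$ is the largest number of terms in a chain of $\cc{F}$ under strict inclusion. Three CSPs with the same assignments are derived from $\SP$.
\begin{itemize}
\item $\bigcup\SP$ has type $\bigcup\cc{R}$, the family of all unions of members of $\cc{R}$.
\item $\ES$ has type $\ER$, the family of relations $\bigcup_{J\in I}R^J$ with $R\in\cc{R}$ and $I\subseteq[\ell]^{(q)}$.
\item $\bigcup\XS$, which equals $\bigcup\ES$, has type $\bigcup\XR$, the family of all unions of relations $R^J$.
\end{itemize}
A union is given by its terms. In the last two problems the relations have arity $\ell$, and a constraint is identified with its relation.

\subsection{Hidden CSPs and list problems}

Let $\cc{U}\subseteq\{\cc{R},\cc{V}\}$. In the hidden problem $\HS_{\cc{U}}$ the algorithm receives $n$ and $m$, and it may submit \emph{trials} $a\in W$ to an oracle at one step each. The oracle accepts $a$ if it satisfies $\cc{C}$. Otherwise it reports the index $j$ of some violated constraint $C_j=(R,J)$, adding $R$ if $\cc{R}\in\cc{U}$ and $J$ if $\cc{V}\in\cc{U}$. The algorithm must solve $\cc{C}$ within its time bound for every such oracle.

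Two constraints belong to the same \emph{class} if they agree in the components that the oracle adds. Thus an error consists of an index $j$ and the class of $C_j$. A \emph{list} $L$ is a subset of a specified class, and $\sol(L)$ is the set of assignments that satisfy at least one member of $L$. We say that these assignments \emph{satisfy} $L$. The \emph{list problem} $\LS_{\cc{U}}$ is to find an assignment satisfying given lists $L_1,\dots,L_m$, or to output $\no$ if there is none. Our bounds use three parameters:
\begin{itemize}
\item $N$, the size of a largest class;
\item $d$, the largest number of terms in a chain $\sol(L)\supsetneq\sol(L')\supsetneq\cdots$ of lists from one class;
\item $\gamma$, the worst-case time to test whether an assignment satisfies a list.
\end{itemize}
Clearly $\gamma=O(N\cdot\comp(\cc{R}))$. Also $d\le N+1$, since along a chain the number of members $c$ of the class with $\sol(\{c\})\subseteq\sol(L)$ strictly decreases.

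\subsection{Discussion on the conventions}
\label{subsec:conv}

As in \cite{IKQ18}, we charge for the steps of the given algorithm, the trials and the evaluations of relations, and we count an elementary operation on an index or a list entry as one step. The bounds are stated for $m\ge1$. A time bound $T$ refers to instances with parameter $n$ and at most $m$ constraints. This includes the instance with no constraints, which asks for any element of $W$. Every other instance can be padded to length exactly $m$ by repeating a constraint.

The proof of \cite[Theorem 3.1(a)]{IKQ18} represents an unreported constraint by a placeholder, the union of all relations applied to arbitrary variables. This can fail when that union is smaller than $W_q$. Take $W=\{01,10\}$, $q=1$ and $\cc{R}=\{\{0\}\}$, hide two copies of the constraint $x_2=0$, and put both placeholders on $x_1$. After the first error the solver is asked for $x_1=x_2=0$ and returns $\no$, although $10$ is a solution. The theorem itself is correct, as we now show.

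\section{One Transfer Theorem for All Oracles}
\label{sec:transfer}

\begin{theorem}\label{thm:main}
Let $\SP$ be a CSP and $\cc{U}\subseteq\{\cc{R},\cc{V}\}$.\\
(a) A time $T$ algorithm for $\LS_{\cc{U}}$ yields a time $O((T+N\cdot\comp(\cc{R}))\cdot m\cdot d)$ algorithm for $\HS_{\cc{U}}$.\\
(b) A time $T$ algorithm for $\HS_{\cc{U}}$ yields a time $O(T\cdot m\cdot\gamma)$ algorithm for $\LS_{\cc{U}}$.
\end{theorem}

\begin{proof}
In both parts, $\cc{A}$ denotes the given algorithm.

(a) We keep a list $L_j$ for each index $j$ reported so far. Start with no lists and repeat the following round.
\begin{itemize}
\item Run $\cc{A}$ on the current lists. If it returns $\no$, output $\no$.
\item Submit the assignment $a$ that it returns. If the oracle accepts, output $a$.
\item Let $j$ be the reported index. If $j$ is new, let $L_j$ be the reported class. In either case, delete from $L_j$ all constraints that $a$ satisfies.
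\end{itemize}
The hidden constraint $C_j$ is never deleted from $L_j$, because $j$ is reported only when $a$ violates $C_j$. Hence every solution of the hidden instance satisfies the current lists, and the output $\no$ is correct.

When $j$ is reported again, $a$ satisfies $L_j$ before the deletion and not after it. So $\sol(L_j)$ strictly shrinks, and $j$ is reported at most $d$ times in all. There are thus at most $md+1$ rounds, each taking time $O(T+N\cdot\comp(\cc{R}))$.

(b) Let $L_1,\dots,L_m$ be the input. If a list is empty, output $\no$. Otherwise run $\cc{A}$, and handle each trial $a$ as follows.
\begin{itemize}
\item If $a$ satisfies all the lists, stop and output $a$.
\item If not, report the least $j$ such that $a$ violates $L_j$, together with the class of $L_j$.
\end{itemize}
If $\cc{A}$ halts, copy its output.

For the analysis only, choose an instance $\cc{C}$ with $C_j\in L_j$ for every $j$. If the lists have a common solution, fix one and choose members that it satisfies. Then
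\[
\mbox{$\cc{C}$ is satisfiable whenever the input is.}
\]
A trial that violates $L_j$ violates $C_j$, so our reports are those of a valid oracle for $\cc{C}$. The simulation therefore ends within $T$ steps of $\cc{A}$, and any output of $\cc{A}$ is correct for $\cc{C}$. If that output is an assignment, it satisfies $\cc{C}$ and hence the lists. If it is $\no$, then $\cc{C}$ is unsatisfiable, and so is the input. Each of the at most $T$ trials costs $O(m\gamma)$ time.
\end{proof}

Substituting the parameters of the three oracles gives Theorems 3.1, 3.2 and 3.3 of \cite{IKQ18}.

\begin{corollary}\label{cor:three}
In each row below, a time $T$ algorithm for the ordinary problem solves the hidden one within the first bound, and a time $T$ algorithm for the hidden problem solves the ordinary one within the second.
\begin{center}
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{llll}
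hidden & ordinary & first bound & second bound\\ \hline
$\HS_{\CV}$ & $\bigcup\SP$ &
$O\big((T+s\,\comp(\cc{R}))\,m\min\{\dim(\bigcup\cc{R}),|W_q|\}\big)$ &
$O(Tm\,\comp(\bigcup\cc{R}))$\\
$\HS_{\CR}$ & $\ES$ &
$O\big((T+|[\ell]^{(q)}|\,\comp(\cc{R}))\,m\,|[\ell]^{(q)}|\big)$ &
$O(Tm\,\comp(\ER))$\\
$\HS_{\emptyset}$ & $\bigcup\XS$ &
$O\big((T+s\frac{\ell!}{(\ell-q)!}\comp(\cc{R}))\,m\dim(\bigcup\XR)\big)$ &
$O(Tm\,\comp(\bigcup\XR))$
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
For $\cc{U}=\CV$, a list is a union $Q\in\bigcup\cc{R}$ applied to one tuple $J$, and $N=s$. The projection of its solution set to $J$ is $Q$, so $d=\dim(\bigcup\cc{R})\le|W_q|+1$. For $\cc{U}=\CR$, a list is a union $\bigcup_{J\in I}R^J$ for one relation $R$, so $N=|[\ell]^{(q)}|$ and $d\le N+1$. For $\cc{U}=\emptyset$, a list is any union of relations $R^J$, so $N=s\,\ell!/(\ell-q)!$ and $d=\dim(\bigcup\XR)$. In each row, then, $\LS_{\cc{U}}$ is the ordinary problem shown, and $\gamma$ is the evaluation time of its type.
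\end{proof}

\begin{corollary}\label{cor:poly}
If $N$ and $\comp(\cc{R})$ are polynomial, then $\HS_{\cc{U}}$ and $\LS_{\cc{U}}$ are polynomial time equivalent. For polynomial $\comp(\cc{R})$, this applies to the first row above when $s$ is constant, to the second when $q$ is constant, and to the third when both are.
\end{corollary}

\begin{proof}
The parameters $d\le N+1$ and $\gamma=O(N\cdot\comp(\cc{R}))$ are polynomial, and so is the length of a list. In the three rows, $N$ is at most $s$, $\ell^q$ and $s\ell^q$, respectively.
\end{proof}

This contains \cite[Corollary 3.4]{IKQ18}. Both reductions use $\cc{A}$ as a black box, so the results persist when all algorithms have access to a common computational oracle.

\section{Transfer with a Promise on Instances}
\label{sec:promise}

Let $\prom$ be a set of instances of $\SP$, and let $\HS^{\prom}_{\cc{U}}$ be the hidden problem restricted to them. A \emph{partial input} is a sequence of $m$ entries, each of which is a list or a \emph{blank}. Every assignment satisfies a blank. The input \emph{includes} $(C_1,\dots,C_m)$ if, at each position $j$ holding a list $L_j$, the constraint $C_j$ lies in the class of $L_j$ and $\sol(\{C_j\})\subseteq\sol(L_j)$.

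A \emph{solver under $\prom$} receives an input that includes some instance of $\prom$. It outputs a satisfying assignment or $\exc$, and it may output $\exc$ only if the input includes no satisfiable instance of $\prom$. For $\cc{U}=\CV$ and inputs without blanks, these are the definitions of \cite[Section 7]{IKQ18}.

\begin{theorem}\label{thm:promise}
Let $\SP$, $\cc{U}$ and $\prom$ be arbitrary.\\
(a) A time $T$ solver under $\prom$ for partial inputs yields a time $O((T+N\cdot\comp(\cc{R}))\cdot m\cdot d)$ algorithm for $\HS^{\prom}_{\cc{U}}$. If the class of each $C_j$ is known in advance, as it is for $\cc{U}=\emptyset$, a solver for inputs without blanks suffices.\\
(b) A time $T$ algorithm for $\HS^{\prom}_{\cc{U}}$ yields a time $O(T\cdot m\cdot\gamma)$ solver under $\prom$ for partial inputs, and in particular for inputs without blanks.
\end{theorem}

\begin{proof}
(a) Run the algorithm of Theorem~\ref{thm:main}(a) with blanks at the unreported positions, reading $\exc$ as $\no$. If the classes are known, start instead with each $L_j$ equal to the class of $C_j$. Every list $L_j$ contains $C_j$, so every input to the solver includes the hidden instance, which is in $\prom$. Thus all calls are legal, and $\exc$ implies that the hidden instance is unsatisfiable. The number and the cost of the rounds are bounded as before.

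(b) Run the algorithm of Theorem~\ref{thm:main}(b), ignoring blanks and writing $\exc$ for $\no$. An empty list makes the input unsatisfiable, so $\exc$ is correct in that case. Otherwise choose for $\cc{C}$ an included instance of $\prom$, satisfiable if possible. By the definition of inclusion, our reports are those of a valid oracle for $\cc{C}$. The time bound follows as before, and an assignment output by the hidden algorithm satisfies $\cc{C}$ and hence the input. If the hidden algorithm outputs $\no$, then $\cc{C}$ is unsatisfiable, so by its choice no included instance of $\prom$ is satisfiable.
\end{proof}

Part (b) contains \cite[Theorem 7.1(b)]{IKQ18}. Part (a) of that theorem asserts the bound of our part (a) for $\cc{U}=\CV$ and any promise, assuming only a solver for inputs without blanks. Such a solver sees the variables of every constraint, whereas the oracle may never reveal some of them. The next claim shows that the assertion would imply $\mathrm{P}=\mathrm{NP}$.

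\begin{claim}\label{claim:blanks}
For $\cc{U}=\CV$ there are a Boolean CSP with $q=3$ and $s=9$, and a promise $\prom$, with the following properties. Inputs without blanks have a polynomial time solver under $\prom$, but $\HS^{\prom}_{\CV}$ has no polynomial time algorithm unless $\mathrm{P}=\mathrm{NP}$.
\end{claim}

\begin{proof}
Let $W=\{0,1\}^\ell$ with $\ell=n\ge3$, and let $\cc{R}$ consist of the eight clause relations of $\SAT{3}$ and the full relation $\{0,1\}^3$. For $b\in W$, let $F(b)$ be the sequence of $\ell$ constraints whose $i$th term applies the full relation to $(x_1,x_2,x_3)$ if $b_i=0$, and to $(x_2,x_1,x_3)$ if $b_i=1$. Let $\prom$ consist of the instances $(\varphi,F(b))$, where $\varphi$ is a sequence of clauses and $b$ satisfies $\varphi$.

An input without blanks that includes $(\varphi,F(b))$ displays $b$ in the variable tuples of its last $\ell$ lists. The solver outputs $b$, which satisfies the included instance and hence the input.

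Now suppose that $\cc{A}$ solves the hidden problem in polynomial time $T$. Given a formula $\varphi$ with $k$ clauses, each on three distinct variables, run $\cc{A}$ with $m=k+\ell$ for at most $T$ steps. Answer every trial violating $\varphi$ with the index and the variables of the first violated clause. Accept exactly when a trial or the output satisfies $\varphi$. If $\varphi$ has a solution $b$, these answers are valid for $(\varphi,F(b))\in\prom$, so we accept. If it has none, we cannot accept. This decides $\SAT{3}$ in polynomial time.
\end{proof}

The algorithms for repetition free problems in \cite[Theorem 7.2]{IKQ18} concern $\cc{U}=\emptyset$, and the hardness proofs in that section use only part (b). Theorem~\ref{thm:promise} therefore supplies every transfer needed there.

\begin{thebibliography}{ABG{\etalchar{+}}16}

\bibitem[ABG{\etalchar{+}}16]{ABG16}
Itai Arad, Adam Bouland, Daniel Grier, Miklos Santha, Aarthi Sundaram, and Shengyu Zhang.
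\newblock On the complexity of probabilistic trials for hidden satisfiability problems.
\newblock arXiv:1606.03585, 2016.

\bibitem[BCZ13]{BCZ13}
Xiaohui Bei, Ning Chen, and Shengyu Zhang.
\newblock On the complexity of trial and error.
\newblock In {\em STOC}, pages 31--40. ACM, 2013. Full version: arXiv:1205.1183.

\bibitem[HSW90]{HSW90}
David Helmbold, Robert Sloan, and Manfred K. Warmuth.
\newblock Learning nested differences of intersection-closed concept classes.
\newblock {\em Machine Learning}, 5:165--196, 1990.

\bibitem[IKQ{\etalchar{+}}18]{IKQ18}
G\'abor Ivanyos, Raghav Kulkarni, Youming Qiao, Miklos Santha, and Aarthi Sundaram.
\newblock On the complexity of trial and error for constraint satisfaction problems.
\newblock {\em J. Comput. Syst. Sci.}, 92:48--64, 2018. Preliminary version in ICALP 2014. Our references to its statements and proofs are to arXiv:1406.5336.

\bibitem[Mit82]{Mit82}
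Tom M. Mitchell.
\newblock Generalization as search.
\newblock {\em Artificial Intelligence}, 18(2):203--226, 1982.

\bibitem[Val84]{Val84}
Leslie G. Valiant.
\newblock A theory of the learnable.
\newblock {\em Commun. ACM}, 27(11):1134--1142, 1984.

\end{thebibliography}

\end{document}
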